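\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\sumstar}{\sideset{}{^*}\sum}
\newcommand{\sumflat}{\sideset{}{^\flat}\sum}

\begin{document}
\title[The Bui--Keating mean value theorems]{A short proof of the Bui--Keating mean value theorems for Dirichlet $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bui and Keating factored $L(\frac12,\chi)$ into a short Euler product and a product over zeros, and evaluated moments of the two factors over the primitive characters modulo $q$. We give a short proof of their main result, the fourth moment of the product over zeros, for all moduli and in a slightly wider range. A symmetry supplied by the functional equation reduces the problem to diagonal terms. No estimates for shifted divisor sums or for the divisor function in progressions are needed. Their other three theorems are also proved.
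\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the moments
\[
\E\,|L(\tfrac12,\chi)|^{2k}=\frac1{\varphi^*(q)}\sumstar_{\chi\bmod q}|L(\tfrac12,\chi)|^{2k},
\]
where $\E$ is the average over the $\varphi^*(q)$ primitive characters modulo $q$, and $q\to\infty$ with $q\not\equiv2\pmod 4$.

The formula
\begin{equation}\label{second}
\E\,|L(\tfrac12,\chi)|^2\sim\frac{\varphi(q)}q\log q
\end{equation}
goes back to Paley \cite{P}. Heath-Brown \cite{HB2}, for $q$ with few prime factors, and Soundararajan \cite{S}, for all $q$, obtained
\begin{equation}\label{fourth}
\E\,|L(\tfrac12,\chi)|^4\sim\frac1{2\pi^2}\prod_{p|q}\frac{(1-1/p)^3}{1+1/p}(\log q)^4.
\end{equation}
For general $k$ the model of Keating and Snaith \cite{KS} predicts a multiple of $(\log q)^{k^2}$. Apart from factors at the primes dividing $q$, the coefficient should be a random matrix constant ($1$ for $k=1$ and $1/12$ for $k=2$) times
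\[
a(k)=\prod_p\Big(1-\frac1p\Big)^{k^2}\sum_{j\ge0}\frac{d_k(p^j)^2}{p^j},
\]
where $\zeta(s)^k=\sum d_k(n)n^{-s}$.

Gonek, Hughes and Keating \cite{GHK} accounted for the two factors, in the case of $\zeta(s)$, by means of a hybrid Euler--Hadamard product. Bui and Keating \cite{BK} carried this over to Dirichlet $L$-functions in four theorems, which we state with their numbering. The first is the factorization.

\begin{theo}
Let $X\ge2$, and let $u\ge0$ be a $C^\infty$ function of mass $1$ supported on $[e^{1-1/X},e]$. Put $U(z)=\int u(x)E_1(z\log x)\,dx$, where $E_1(z)=\int_z^\infty e^{-w}dw/w$. For a primitive character $\chi$ to a modulus $q>1$, define
\[
P_X=\exp\Big(\sum_{n\le X}\frac{\Lambda(n)\chi(n)}{\sqrt n\log n}\Big),\qquad
Z_X=\exp\Big(-\sum_\rho U\big((\tfrac12-\rho)\log X\big)\Big),
\]
where $\rho$ runs over the non-trivial zeros of $L(s,\chi)$. Then, with an absolute implied constant,
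\[
L(\tfrac12,\chi)=P_XZ_X\big(1+O((\log X)^{-2})\big).
\]
\end{theo}

The factor $a(k)$ comes from the primes.

\begin{theo}
Fix $k\in\mathbb R$ and $\delta>0$. If $X,q\to\infty$ with $X\ll(\log q)^{2-\delta}$, then
\[
\E\,|P_X|^{2k}\sim a(k)\prod_{\substack{p\le X\\p|q}}\Big(\sum_{j\ge0}\frac{d_k(p^j)^2}{p^j}\Big)^{-1}(e^\gamma\log X)^{k^2}.
\]
\end{theo}

The constants $1$ and $1/12$ come from the zeros.

\begin{theo}
Fix $\delta>0$. If $X,q\to\infty$ with $X\ll(\log q)^{2-\delta}$, then
\[
\E\,|Z_X|^2\sim\prod_{\substack{p>X\\p|q}}\Big(1-\frac1p\Big)\frac{\log q}{e^\gamma\log X}.
\]
\end{theo}

\begin{theo}
If $X,q\to\infty$ with $X\ll(\log\log q)^2$, then
\[
\E\,|Z_X|^4\sim\frac1{12}\prod_{\substack{p>X\\p|q}}\frac{(1-1/p)^3}{1+1/p}\Big(\frac{\log q}{e^\gamma\log X}\Big)^4.
\]
\end{theo}

\textbf{Remark 1}.\quad In \cite{BK} the range in Theorem 4 is $X\ll(\log\log q)^{2-\delta}$.

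\smallskip
\textbf{Remark 2}.\quad Theorems 2--4 each have a second part in \cite{BK}. If the number $\omega(q)$ of prime factors of $q$ is $O(X^{1+\epsilon})$, then the product in Theorem 2 may be extended to all $p|q$, and those in Theorems 3 and 4 may be deleted. The hypothesis is to be read as holding for every $\epsilon>0$. These statements follow at once, because for every $\epsilon>0$
\[
\sum_{p>X,\ p|q}\frac1p\le\sum_{X<p\le X^{1+2\epsilon}}\frac1p+\frac{\omega(q)}{X^{1+2\epsilon}}\le2\epsilon+o(1).
\]

Theorem 4 is the deepest of these results, and our purpose is to simplify its proof. The argument in \cite{BK}, following \cite{HB2,S}, writes $|L(\frac12,\chi)|^2$ as a sum of $\chi(a)\overline\chi(b)/\sqrt{ab}$ with $ab$ up to about $q$. On squaring, the off-diagonal terms are only just smaller than the main term. They are bounded through shifted divisor sums, using Shiu's theorem \cite{Sh} and an estimate of Heath-Brown \cite{HB1} for the divisor function in short progressions. The diagonal then needs a long computation with six auxiliary multiplicative functions. Yiasemides \cite{Yi} has since treated the function field analogue, and Heap \cite{H} has extended the range of $X$ for $\zeta(s)$. Twisted fourth moments with a power saving are now known for all moduli \cite{GWZ}, building on work of Young \cite{Y}, but these rest on the spectral theory of automorphic forms.

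We use none of these results. The proof has two ideas.

First, we cut the series for $L(\frac12,\chi)$ itself into $J$ blocks $q^{(j-1)/J}<n\le q^{j/J}$, with $J$ growing slowly. The functional equation reverses the order of the blocks. It follows that $|L(\frac12,\chi)|^2$ is twice a sum over $ab\le q^{1-1/J}$, with an error bounded by the squares of the blocks \emph{below $\sqrt q$}. In both parts only the diagonal matters. A block has fourth moment about $J^{-3}$ times the total, so the relative error is about $J\cdot J^{-3/2}$, which tends to zero.

Second, division by $P_X$ essentially sifts the primes $p\le X$ out of each block. The diagonal is therefore that of the untwisted moment, with $q$ replaced by $q\prod_{p\le X}p$ in the coprimality conditions.

Theorem 4 is proved in Section 6, which depends only on Theorem 1 and Lemmas 1 and 2. The same argument gives a new proof of \eqref{fourth}. The device of stopping short of $ab=q$ and bounding the rest in mean square is Soundararajan's \cite{S}, and we parametrize the diagonal as he does. The correction factor $R$ in Section 6 is taken from \cite{GHK,BK}. For Theorems 1--3 we claim no new method: Sections 2 and 3 condense the arguments of \cite{GHK,BK}, and Section 5 replaces the evaluation of the diagonal in \cite{BK} by a standard residue calculation.

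\smallskip
\textbf{Notation}.\quad Write $L=L(\frac12,\chi)$, $\LL=\log q$, $\ell=\log\log q$ and $\log^+x=\max(\log x,0)$. Fix a parity $\fa\in\{0,1\}$ and set
\[
\langle F\rangle=\frac2{\varphi^*(q)}\sumstar_{\substack{\chi\bmod q\\\chi(-1)=(-1)^\fa}}F(\chi),\qquad\|F\|_r=\langle|F|^r\rangle^{1/r}.
\]
Since $\E$ is the mean of these two averages, it is enough to prove Theorems 2--4 for $\langle\,\cdot\,\rangle$. We may assume $\delta\le1$. Put
\[
K=\prod_{p\le X}p,\qquad Q=qK,\qquad\beta=\frac{\varphi(Q)}Q.
\]
By Mertens' theorem, as $X\to\infty$,
\begin{equation}\label{beta}
\beta\sim\frac1{e^\gamma\log X}\prod_{p>X,\ p|q}\Big(1-\frac1p\Big).
\end{equation}
In Theorems 2--4 we have $\log Q\ll\LL^2$, and we shall use freely the classical elementary bounds
\[
\beta\gg\frac1\ell,\quad\sum_{p|Q}\frac{\log p}p\ll\ell,\quad
\varphi^*(q)\gg\frac{\varphi(q)}\ell\gg\frac q{\ell^2},\quad
\max_{n\le q^2}d(n)\le q^{O(1/\ell)}.
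\]

\section{Proof of Theorem 1}

We use the smoothed explicit formula of Bombieri and Hejhal \cite{BH}, as in \cite{GHK}. Let $\phi(w)=\int u(x)x^{w\log X}dx$. Then $\phi(0)=1$, and two integrations by parts give $\phi(w)\ll_{u,X}X^{\Re w/2}(1+|w|)^{-2}$ for $\Re w\le1$. For $\Re s>1$ consider
\[
-\frac1{2\pi i}\int_{(1)}\frac{L'}L(s+w,\chi)\phi(w)\frac{dw}w.
\]
We evaluate this termwise, and also by moving the contour to the left along the usual paths on which $L'/L(z,\chi)\ll_q\log^2(2+|z|)$ (see \cite[Chapter 19]{D}). The result is
\[
-\frac{L'}L(s,\chi)=\sum_n\frac{\Lambda(n)\chi(n)\lambda(n)}{n^s}-\sum_\varrho\frac{\phi(\varrho-s)}{s-\varrho},\qquad
\lambda(n)=\int_{n^{1/\log X}}^\infty u(x)\,dx,
\]
where $\varrho$ runs over all zeros, including the trivial ones $-\fa-2m$ with $m\ge0$. Integration from $s$ to $s+\infty$ gives
\[
L(s,\chi)=\exp\Big(\sum_n\frac{\Lambda(n)\chi(n)\lambda(n)}{n^s\log n}\Big)\prod_\varrho\exp\big(-U((s-\varrho)\log X)\big).
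\]
Since $U(z)+\log z$ is entire, so is $e^{-U(z)}$; this fixes the meaning of $Z_X$ when there are real zeros. By the bound for $\phi$, the product converges locally uniformly in $\Re s>0$. We may therefore take $s=\frac12$.

Now $0\le\lambda\le1$, with $\lambda(n)=1$ for $n\le X^{1-1/X}$ and $\lambda(n)=0$ for $n\ge X$. As $X-X^{1-1/X}\le\log X$, the first factor is $P_X\exp(O(X^{-1/2}\log X))$. The non-trivial zeros give $Z_X$. The trivial zeros give $\exp(O((\log X)^{-2}))$, because $0<E_1(y)\le y^{-2}$ for $y>0$. This proves the theorem.

\section{Proof of Theorem 2}

The following crude estimate is our only bound for off-diagonal terms.

\begin{lemm}
Let $\eta=\eta(q)\le1$ satisfy $\eta\ell\to\infty$. Suppose that $c(m,n)\ll d(mn)^C$ for a fixed $C$, and that $c(m,n)=0$ for $mn>q^{2-\eta}$. Then
\[
\Big\langle\sum_{m,n}c(m,n)\frac{\chi(m)\overline\chi(n)}{\sqrt{mn}}\Big\rangle=\sum_{(n,q)=1}\frac{c(n,n)}n+o(1).
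\]
\end{lemm}

\begin{proof}
If $(mn,q)=1$, orthogonality and M\"obius inversion give
\[
\langle\chi(m)\overline\chi(n)\rangle=\frac1{\varphi^*(q)}\sum_\pm(\pm1)^\fa\sum_{h|(q,m\mp n)}\mu(q/h)\varphi(h).
\]
Put $t=m\mp n$. When $t=0$ the inner sum is $\varphi^*(q)$, which yields the main term. Otherwise it is at most $(q,t)$ in modulus. By symmetry take $m\ge n$, so that $1\le t\le2m$. We have
\[
\sum_{t\le T}\frac{(q,t)}{\sqrt t}\le\sum_{h|q}h\sum_{t\le T,\ h|t}\frac1{\sqrt t}\le2d(q)\sqrt T.
\]
Hence the error is
\[
\ll\frac{q^{O(1/\ell)}}{\varphi^*(q)}\sum_{tn\le2q^{2-\eta}}\frac{(q,t)}{\sqrt{tn}}\ll q^{-\eta/2+O(1/\ell)}=o(1).\qedhere
\]
\end{proof}

Define $\alpha_k$ by
\[
\sum_n\frac{\alpha_k(n)}{n^s}=\exp\Big(k\sum_{n\le X}\frac{\Lambda(n)}{n^s\log n}\Big),
\]
so that $P_X^k=\sum\alpha_k(n)\chi(n)/\sqrt n$. The function $\alpha_k$ is real, multiplicative, and supported on integers with no prime factor above $X$. Comparison with the powers of $\zeta(s)$ shows that $|\alpha_k|\le d_{|k|}$, and that $\alpha_k(p^j)=d_k(p^j)$ if $p^j\le X$. Also
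\begin{equation}\label{rankin}
\sum_n\frac{|\alpha_k(n)|}{n^{1/2-\delta/4}}\le\exp\Big(|k|\sum_{n\le X}n^{-1/2+\delta/4}\Big)\le\exp\big(O(\LL^{1-\delta^2/4})\big)=q^{o(1)}.
\end{equation}
Let $T_k$ be the part of the series for $P_X^k$ with $n\le q^{1/10}$. By \eqref{rankin},
\begin{equation}\label{tail}
|P_X^k-T_k|\le\sum_{n>q^{1/10}}\frac{|\alpha_k(n)|}{\sqrt n}\ll q^{-\delta/50}.
\end{equation}
Lemma 1 and \eqref{tail} now give
\[
\|T_k\|_2^2=\sum_{(n,q)=1}\frac{\alpha_k(n)^2}n+o(1)=\prod_{p\le X,\ p\nmid q}\ \sum_{j\ge0}\frac{\alpha_k(p^j)^2}{p^j}+o(1).
\]
Every factor is at least $1$, so $\langle|P_X|^{2k}\rangle$ is asymptotic to this product. Replacing $\alpha_k$ by $d_k$ changes its logarithm by
\[
O\Big(\sum_{j\ge2,\ p^j>X}\frac{d_{|k|}(p^j)^2}{p^j}\Big)=o(1),
\]
the sum being the tail of a convergent series. Theorem 2 follows from Mertens' theorem.

\section{Functional equations}

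Let $\kappa=\frac14+\frac\fa2$, and put
\[
V(y)=\frac1{\Gamma(\kappa)}\int_{\pi y^2}^\infty e^{-t}t^{\kappa-1}dt,\qquad
S(x)=\sum_n\frac{\chi(n)}{\sqrt n}V\Big(\frac nx\Big).
\]
The function $V$ decreases from $1$ to $0$, with $V(y)=1+O(\sqrt y)$ and $V(y)\ll e^{-y^2}$. Differentiating $S$ produces the theta function
\[
\theta(x)=xS'(x)=\frac{2\pi^\kappa}{\Gamma(\kappa)\sqrt x}\sum_n\chi(n)\Big(\frac nx\Big)^\fa e^{-\pi n^2/x^2}.
\]
In this normalization the classical transformation law and integral representation \cite[Chapter 9]{D} read
\begin{equation}\label{fe}
\theta(x)=\varepsilon_\chi\overline{\theta(q/x)},\qquad L=\int_0^\infty\theta(x)\frac{dx}x,
\end{equation}
where $|\varepsilon_\chi|=1$. The ranges $x<1$ and $x>q$ contribute $S(1)$ and $\varepsilon_\chi\overline{S(1)}$ to the integral, so
\begin{equation}\label{LS}
L=S(q)-S(1)+O(1).
\end{equation}

For prime $q$ the fourth moment of $\theta(\sqrt q)$ was evaluated by Louboutin and Munsch \cite{LM}. A rough upper bound is enough for us.

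\begin{lemm}
Uniformly for $x,y>0$ we have $\|\theta(x)\|_4^4\ll\ell\LL^3$, and hence
\[
\|S(x)-S(y)\|_4\le|\log(x/y)|\,\LL^{3/4+o(1)}.
\]
\end{lemm}

\begin{proof}
By \eqref{fe} we may suppose that $x\le\sqrt q$. Write $\theta(x)^2=\sum c_n\chi(n)$. Since $a^2+b^2\ge2ab$, we have $c_n\ll x^{-1}d(n)e^{-n/x^2}$. Extend the mean square of this series to all characters modulo $q$, and apply Cauchy's inequality in each residue class. This gives
\[
\|\theta(x)\|_4^4\le\frac{2\varphi(q)}{\varphi^*(q)}\sum_{r\bmod q}\Big|\sum_{n\equiv r}c_n\Big|^2
\ll\ell\sum_n|c_n|^2e^{n/q}\ll\frac\ell{x^2}\sum_nd(n)^2e^{-n/x^2}.
\]
The last expression is $O(\ell\LL^3)$, because $\sum_{n\le N}d(n)^2\ll N\log^32N$. The second assertion follows by Minkowski's inequality.
\end{proof}

For Theorem 3 only, we also need the usual formula for $|L|^2$. Let $G(s)=\pi^{-s}\Gamma(\kappa+\frac s2)^2/\Gamma(\kappa)^2$. The entire function $q^sG(s)L(\frac12+s,\chi)L(\frac12+s,\overline\chi)$ is even. Integrating it against $ds/s$ along $\Re s=\pm1$, we obtain
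\begin{equation}\label{afe}
|L|^2=2\sum_{a,b}\frac{\chi(a)\overline\chi(b)}{\sqrt{ab}}W\Big(\frac{ab}q\Big),\qquad
W(y)=\frac1{2\pi i}\int_{(1)}G(s)y^{-s}\frac{ds}s.
\end{equation}
Shifting the contour shows that $W(y)\ll_C(1+y)^{-C}$ for every $C>0$.

\section{Proof of Theorem 3}

By \eqref{LS} and Lemma 2, $\|L\|_2\ll\|L\|_4\ll\LL^2$. Theorem 1 and \eqref{tail} therefore give
\[
\|Z_X\|_2\sim\|L/P_X\|_2=\|LT_{-1}\|_2+o(1).
\]
Write $\alpha=\alpha_{-1}$, so that $|\alpha|\le1$. Insert \eqref{afe}, in which the terms $ab>q^{11/10}$ are negligible, and apply Lemma 1. We get
\[
\|LT_{-1}\|_2^2=2\sum_{\substack{am=bn\\(am,q)=1}}\frac{\alpha(m)\alpha(n)}{\sqrt{abmn}}W\Big(\frac{ab}q\Big)+o(1).
\]
Here we have removed the restrictions $m,n\le q^{1/10}$ by \eqref{rankin} and \eqref{tail}, since for given $m,n$ the sum of $|W(ab/q)|/\sqrt{ab}$ over $am=bn$ is $O(\LL)$. The main term equals
\begin{equation}\label{mellin}
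\frac2{2\pi i}\int_{(1)}\zeta(1+2s)E(s)G(s)q^s\frac{ds}s,
\end{equation}
where
\[
E(s)=\prod_{p|Q}\Big(1-\frac1{p^{1+2s}}\Big)\prod_{p\le X,\ p\nmid q}\ \sum_{j\ge0}\frac1{p^j}\Big(\sum_{am=p^j}\frac{\alpha(m)}{a^s}\Big)^2.
\]
At $s=0$ the innermost sum vanishes for $1<p^j\le X$, and is always at most $j+1$ in modulus. So $E(0)\sim\beta$.

For $\Re s\ge-1/\ell$ each factor of $E(s)$ is $1+O(p^{-1+2/\ell})$. Splitting at $p=\LL^2$ shows that $\sum_{p|Q}p^{-1+2/\ell}\ll\log\ell$. Thus $E(s)\ll\ell^{O(1)}$ in this half-plane, and $E'(0)\ll\ell^{O(1)}$ by Cauchy's estimate. Move the line in \eqref{mellin} to $\Re s=-1/\ell$. The new integral is $O(q^{-1/\ell}\ell^{O(1)})$, and the double pole at $0$ contributes $E(0)\LL+O(\ell^{O(1)})$. Hence $\|Z_X\|_2^2\sim\beta\LL$, which by \eqref{beta} is Theorem 3.

\section{Proof of Theorem 4}

From now on $X\ll\ell^2$. Put
\[
M=\prod_{p\le X}\Big(1-\frac{\chi(p)}{\sqrt p}\Big)=\sum_{f|K}\frac{\mu(f)\chi(f)}{\sqrt f},\qquad
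R=\prod_{\sqrt X<p\le X}\Big(1+\frac{\chi(p)^2}{2p}\Big).
\]
Chebyshev's estimate gives $R\ll1$, and also
\begin{equation}\label{small}
\log K\ll\ell^2,\qquad\sum_{f|K}\frac1{\sqrt f}\le\exp\big(O(\ell/\log\ell)\big)=\LL^{o(1)}.
\end{equation}
The logarithm of $P_XM$ is $-\sum\chi(p)^j/(jp^{j/2})$, taken over $p\le X<p^j$. As $X\to\infty$, the terms $j\ge3$ contribute $o(1)$ and the terms $j=2$ contribute $-\log R+o(1)$. So by Theorem 1, uniformly in $\chi$,
\begin{equation}\label{ZLMR}
Z_X=(1+o(1))LMR.
\end{equation}

Let $J=2\lceil\sqrt\ell\,\rceil$ and $x_j=q^{j/J}$, and define
\[
D_j=M\big(S(x_j)-S(x_{j-1})\big)\quad(1\le j\le J),\qquad D=\sum_{j=1}^JD_j.
\]
By \eqref{LS} and \eqref{small}, $LM=D+O(\LL^{o(1)})$. The key step is the following pointwise estimate.

\begin{lemm}
We have
\[
\Big||D|^2-2\sum_{i+j<J}D_i\overline{D_j}\Big|\le6\sum_{j\le J/2}|D_j|^2.
\]
\end{lemm}

\begin{proof}
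Write $j'=J+1-j$. Integrating the first identity in \eqref{fe} against $dx/x$ over $[x_{j-1},x_j]$ gives $D_j=(\varepsilon_\chi M/\overline M)\overline{D_{j'}}$. Therefore
\begin{equation}\label{sym}
|D_j|=|D_{j'}|,\qquad D_i\overline{D_j}=D_{j'}\overline{D_{i'}}.
\end{equation}
So in $|D|^2=\sum D_i\overline{D_j}$ the terms with $i+j>J+2$ have the same sum as those with $i+j<J$. By Cauchy's inequality, each of the three remaining values of $i+j$ contributes at most $\sum_{j\le J}|D_j|^2=2\sum_{j\le J/2}|D_j|^2$.
\end{proof}

Next we replace $D_j$ by a sifted Dirichlet polynomial. Let $V_0(y)=V(\LL y)$ for $y<1$, and $V_0(y)=0$ for $y\ge1$. This function is non-increasing, takes values in $[0,1]$, and satisfies
\begin{equation}\label{V0}
V_0(y)=1+O(1/\LL)\qquad(y\le q^{-1/J}).
\end{equation}
Let $\sum^\flat$ denote a sum in which all the variables are coprime to $Q$, and put
\[
v_j(n)=V_0\Big(\frac n{x_j}\Big)-V_0\Big(\frac n{x_{j-1}}\Big),\qquad
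A_j=\sumflat_n\frac{v_j(n)\chi(n)}{\sqrt n}.
\]
Then $v_j\ge0$ and $v_1(n)+\dots+v_j(n)=V_0(n/x_j)$. In particular $v_j(n)=0$ for $n\ge x_j$.

\begin{lemm}
For $1\le j\le J$ we have $\|D_j-A_j\|_4\le\LL^{3/4+o(1)}$.
\end{lemm}

\begin{proof}
Let $1\le x\le q$. Since $\sum_{n\ge x}V(\LL n/x)\ll xe^{-\LL^2}\ll1$, M\"obius inversion gives
\[
\sumflat_n\frac{\chi(n)}{\sqrt n}V_0\Big(\frac nx\Big)-MS(x)
=\sum_{f|K}\frac{\mu(f)\chi(f)}{\sqrt f}\Big(S\Big(\frac x{f\LL}\Big)-S(x)\Big)+O(1).
\]
By Lemma 2 and \eqref{small}, the right side has $4$-norm at most $\LL^{3/4+o(1)}$. Take $x=x_j$ and $x=x_{j-1}$, and subtract.
\end{proof}

\begin{lemm}
For a fixed integer $\nu\ge0$, and uniformly for $0<x\le q$,
\[
\sumflat_{n\le x}\frac1n\Big(\log\frac xn\Big)^\nu=\frac{\beta(\log^+x)^{\nu+1}}{\nu+1}+O(\ell^2\LL^\nu).
\]
\end{lemm}

\begin{proof}
For $\nu=0$ the sum is
\[
\sum_{f|Q}\frac{\mu(f)}f\sum_{m\le x/f}\frac1m=\sum_{f|Q}\frac{\mu(f)}f\big(\log^+x+O(\log2f)\big),
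\]
and the error is $\ll\prod_{p|Q}(1+1/p)\cdot\big(1+\sum_{p|Q}(\log p)/p\big)\ll\ell^2$. The other cases follow by repeated integration against $dx/x$ from $1$.
\end{proof}

Two mean values remain to be computed. In both the diagonal is the equation $aa'=bb'$, whose solutions are given uniquely by
\begin{equation}\label{param}
a=gr,\quad b=gs,\quad a'=hs,\quad b'=hr,\qquad(r,s)=1.
\end{equation}

\begin{prop}
We have $\|A_j\|_4^4\ll(\beta\LL)^4J^{-3}$ for $j<J/2$, and $\|A_{J/2}\|_4^4\ll\ell(\beta\LL)^4J^{-3}$. Consequently
\[
\sum_{j\le J/2}\|A_j\|_4^2\ll(\beta\LL)^2J^{-1/2}.
\]
\end{prop}

\begin{proof}
By \eqref{V0}, $v_j(n)\ll1/\LL$ for $n\le x_{j-2}$. So Lemma 5 gives, uniformly in $m\ge1$,
\[
\sumflat_n\frac{v_j(mn)}n\le\sumflat_{x_{j-2}/m<n\le x_j/m}\frac1n+O(1)\ll\frac{\beta\LL}J.
\]
Let $\Delta_j$ be the sum of the diagonal terms of $|A_j|^4$. Use \eqref{param}, discard the factor $v_j(hr)\le1$, and sum over $h$, $s$, $r$, $g$ in turn:
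\[
\Delta_j\le\sumflat_{g\le q}\frac1g\,\sumflat_r\frac{v_j(gr)}r\,\sumflat_s\frac{v_j(gs)}s\,\sumflat_h\frac{v_j(hs)}h\ll\beta\LL\Big(\frac{\beta\LL}J\Big)^3.
\]
If $j<J/2$, then $x_j^4\le q^{2-4/J}$, and Lemma 1 gives $\|A_j\|_4^4=\Delta_j+o(1)$. If $j=J/2$, then $A_j^2$ is a Dirichlet polynomial supported on $n<q$. Extending the average to all characters gives $\|A_j\|_4^4\le2\Delta_j\varphi(q)/\varphi^*(q)\ll\ell\Delta_j$. The last assertion follows since $\sqrt\ell\le J$.
\end{proof}

\begin{prop}
The real number $B=\sum_{i+j<J}A_i\overline{A_j}$ satisfies
\[
\langle|R|^4B^2\rangle\sim\frac{(\beta\LL)^4}{48}\prod_{p\nmid Q}\Big(1-\frac1{p^2}\Big).
\]
\end{prop}

\begin{proof}
We have
\[
B=\sumflat_{a,b}w(a,b)\frac{\chi(a)\overline\chi(b)}{\sqrt{ab}},\qquad w(a,b)=\sum_{i+j<J}v_i(a)v_j(b).
\]
Clearly $0\le w\le1$, and $w(a,b)=0$ for $ab>x_{J-1}$. If $ab\le x_{J-5}$, choose $i,j$ with $x_{i-2}\le a<x_{i-1}$ and $x_{j-2}\le b<x_{j-1}$. Then $i+j<J$, so $w(a,b)\ge V_0(a/x_i)V_0(b/x_j)=1+o(1)$ by \eqref{V0}.

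The polynomial $R$ has length at most $K^2$. Hence $|R|^4B^2$ has the form considered in Lemma 1, with $0\le c(m,n)\le d_4(m)d_4(n)$ and $mn\le K^8x_{J-1}^2\le q^{2-1/J}$. Only primes $p\le X$ occur in $R$, and only primes $p>X$ occur in $B$. So the diagonal factorizes, and
\[
\langle|R|^4B^2\rangle=\prod_{\substack{\sqrt X<p\le X\\p\nmid q}}\Big(1+\frac1{p^2}+\frac1{16p^4}\Big)\sumflat_{aa'=bb'}\frac{w(a,b)w(a',b')}{aa'}+o(1).
\]
The product is $1+o(1)$. By \eqref{param} and the bounds for $w$, the sum lies between $(1+o(1))N(x_{J-5})$ and $N(x_{J-1})$, where
\[
N(Y)=\sumflat_{\substack{rs\le Y\\(r,s)=1}}\frac1{rs}\Big(\ \sumflat_{g\le\sqrt{Y/(rs)}}\frac1g\Big)^2.
\]
Let $N_0(Y)$ be the same sum without the condition $(r,s)=1$. Applying Lemma 5 with $\nu=0$, $2$ and $3$ in turn, we find for $Y\le q$ that
\[
N_0(Y)=\frac{\beta^2}4\sumflat_{rs\le Y}\frac1{rs}\Big(\log\frac Y{rs}\Big)^2+O(\ell^2\LL^3)
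=\frac{(\beta\log^+Y)^4}{4\cdot3\cdot4}+O(\ell^2\LL^3).
\]
Therefore, for $1\le Y\le q$,
\[
N(Y)=\sumflat_f\frac{\mu(f)}{f^2}N_0\Big(\frac Y{f^2}\Big)=\frac{(\beta\log Y)^4}{48}\prod_{p\nmid Q}\Big(1-\frac1{p^2}\Big)+O(\ell^2\LL^3).
\]
Both $\log x_{J-5}$ and $\log x_{J-1}$ are asymptotic to $\LL$, and the proposition follows.
\end{proof}

We can now finish the proof. Lemma 4 and Proposition 1 give
\[
\sum_{j\le J/2}\|D_j\|_4^2\ll(\beta\LL)^2J^{-1/2}.
\]
In particular $\|D_j\|_4\ll\LL$ for all $j\le J$ by \eqref{sym}, and then $\|A_j\|_4\ll\LL$ by Lemma 4. So Lemma 4 and Cauchy's inequality give $\|D_i\overline{D_j}-A_i\overline{A_j}\|_2\le\LL^{7/4+o(1)}$. Taking $2$-norms in Lemma 3, we conclude that
\[
\big\||D|^2-2B\big\|_2\ll(\beta\LL)^2J^{-1/2}+J^2\LL^{7/4+o(1)}=o\big((\beta\LL)^2\big).
\]
Since $R\ll1$, it follows that $\|DR\|_4^2=2\langle|R|^4B^2\rangle^{1/2}+o((\beta\LL)^2)$. Recall that $LM=D+O(\LL^{o(1)})$. Proposition 2 now yields
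\begin{equation}\label{final}
\langle|LMR|^4\rangle\sim\frac{(\beta\LL)^4}{12}\prod_{p\nmid Q}\Big(1-\frac1{p^2}\Big).
\end{equation}
Any product of factors $1-p^{-2}$ over primes $p>X$ tends to $1$, and
\[
\Big(1-\frac1p\Big)^4=\Big(1-\frac1{p^2}\Big)\frac{(1-1/p)^3}{1+1/p}.
\]
Theorem 4 therefore follows from \eqref{final}, \eqref{ZLMR} and \eqref{beta}.

\smallskip
\textbf{Remark}.\quad The proof of \eqref{final} is equally valid for $X=1$, when $M=R=1$ and $Q=q$. In that case \eqref{final} is the theorem \eqref{fourth} of Heath-Brown and Soundararajan.

\end{document}
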